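\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\para}[1]{\paragraph{#1.}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Dom}{\mathcal{Q}^{(\ell)}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Lin}{\operatorname{Lin}}

\title{Bi-reachability in Petri nets with ordered data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
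\maketitle

\begin{abstract}
Reachability is undecidable in Petri nets whose tokens carry data from a dense total order. We prove that bi-reachability, which asks whether two configurations are reachable from each other, is decidable in these nets. This answers a question left open by Kami\'nski and Lasota, who solved the case of equality data. The result extends to nested ordered data of any depth. The proof uses two results of Ghosh and Lasota on equivariant ideals, and describes the strongly connected component of a configuration by three equivariant ideals with computable bases. As an application, we decide whether a net can return to its initial configuration from every reachable one.
\end{abstract}

\section{Introduction}

Two configurations of a Petri net are \emph{bi-reachable} if each is reachable from the other. When configurations are written as monomials, with one variable per place, bi-reachability is a congruence, and Hilbert's Basis Theorem implies that finitely many pairs generate it. The relation is also much easier to decide than reachability. Exponential space suffices \cite{Leroux13}, whereas reachability is not primitive recursive \cite{CO21,Leroux21}.

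We ask whether decidability survives in the following setting:
\begin{itemize}
\item Every token carries a \emph{datum}, which is a rational number or, more generally, a tuple of rational numbers.
\item A transition may compare the data that it consumes and produces with respect to their order.
\item Configurations are therefore monomials in infinitely many variables, and the set of transitions is invariant under order-preserving renamings.
\end{itemize}
In these nets coverability is decidable and reachability is not \cite{LNORW08}. Bi-reachability lies between the two problems. Kami\'nski and Lasota \cite{KL24} proved it decidable when data are compared only for equality, and left the ordered case open.

Without data, one can use a classical sufficient condition \cite{Kosaraju82}. Suppose that some positive combination of all transitions has zero effect, and that every place can be pumped from a configuration $s$ both forwards and backwards. Then every transition occurs on a cycle through $s$. With ordered data this implication is false.

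\begin{example}\label{ex:intro}
Consider three places $p,q,r$, and write $p_a$ for a token with datum $a\in\Q$ on place $p$. For all $a<b<c$, take the transitions
\[
1\to p_a\,q_b,\qquad q_b\,p_c\to r_b\,p_c,\qquad p_a\,r_b\to 1 .
\]
Their three effects cancel out. Starting from the empty configuration $1$, any token can be produced by running the net forwards, and also by running it backwards. Nevertheless, no nonempty cycle passes through $1$. Indeed, the largest datum $b$ on such a cycle can only appear through the creation of $q_b$, and removing $q_b$ requires a still larger datum.
\hfill$\triangleleft$
\end{example}

\para{Contribution}
We prove that bi-reachability is decidable for ordered data, and for $\ell$-fold nested ordered data for every $\ell\geq1$ (Theorem~\ref{thm:main}). This contains the theorem of \cite{KL24}, and also covers nested equality data.

We rely on two results of Ghosh and Lasota \cite{GL24}. They use a well quasi order on monomials, divisibility up to renaming, to compute finite bases of equivariant ideals, and deduce decidability of reachability in \emph{reversible} nets. Their version of Hilbert's Basis Theorem implies that bi-reachability in an arbitrary net equals reachability in some reversible net, but gives no way of finding that net. We show how to compute finite bases that describe any one bi-reachability class.

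The main task is to determine which variables can be pumped up and down again. Example~\ref{ex:intro} shows the difficulty: undoing a pump may need auxiliary tokens with new data, which have to be pumped in turn, and so on. We prove that this regress stops if all auxiliary tokens can be borrowed against one fixed finite set of variables. To establish that property, we move a cut along the order and allow negative token counts on one side of it. The procedure either finds a way of borrowing, or proves that some tokens are bounded. It terminates by the same well quasi order as the algorithm of \cite{GL24}.

As consequences, we decide whether a net is reversible and whether its initial configuration is a home configuration. We do not claim complexity upper bounds. Already coverability with ordered data is far from primitive recursive \cite{HSS12}.

\para{Structure of the paper}
Sections~\ref{sec:prelim} and~\ref{sec:pumps} introduce nets and their pumps. Section~\ref{sec:walks} deals with cycles on which every token count is either bounded or allowed to be negative. Section~\ref{sec:closure} computes the set of pumpable variables. The main theorem is derived in Section~\ref{sec:decid} and applied in Section~\ref{sec:app}.

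\para{Related research}
The closest results are those of \cite{KL24} and \cite{GL24}. The latter go back to Cohen \cite{Cohen67} and to Mayr and Meyer \cite{MM82}, and were extended to further data domains by Ghosh and Lopez \cite{GLo25}. As in \cite{KL24}, our algorithm repeatedly discards useless transitions and moves bounded tokens into the control state. This scheme originates in the reachability algorithm for plain nets, see \cite{Kosaraju82}. Increasing thresholds that separate small counters from large ones appear in \cite{Rackoff78,Leroux13}. Recently, Guttenberg, Kami\'nski and Lasota \cite{GKL26} decided integer reachability for equality data.

Section~\ref{sec:walks} solves an ordered-data version of the zero-cycle problem of Kosaraju and Sullivan \cite{KS88}. Related linear systems were studied for ordered data with one datum per coordinate \cite{HL18}, and for tuples of equality data \cite{GHL23}. Obtaining invariant witnesses from extreme amenability is a known technique, see \cite{BPT13}. Its use on characters in Lemma~\ref{lem:ext} follows an idea of Evans \cite{Evans}.

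\section{Preliminaries}\label{sec:prelim}

\para{Data}
Fix $\ell\geq1$. A \emph{datum} is an element of $\Q^\ell$. The structure $\Dom$ equips data with the lexicographic order and, for each $k$, with the relation of having the same prefix of length $k$. For $\ell=1$ this is the rational order. In general it is interdefinable with the nested ordered domain of \cite{GL24}. On a finite set every embedding of $\Dom$ agrees with an automorphism, so we use automorphisms only.

Let $S$ be a finite set of data, called \emph{constants}, and let $G_S$ be the group of automorphisms that fix every constant. A set is \emph{$S$-equivariant} if it is invariant under $G_S$, and \emph{orbit-finite} if it is a finite union of orbits. We compute with orbit-finite sets of finite objects built from data, presented by orbit representatives. The orbit of a tuple is determined by comparing its entries with each other and with the constants. Hence products and first-order definable subsets of such sets are computable, and presentations can be recomputed when $S$ is enlarged \cite{atombook}. We may thus assume that $S$ is nonempty.

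Every orbit of data under $G_S$ is either a single constant, or has the form
\begin{equation}\label{eq:orbit}
O=\{c\}\times I\times\Q^{j-1}\qquad(1\leq j\leq\ell).
\end{equation}
Here $c\in\Q^{\ell-j}$ is a prefix of a constant, and $I$ is a maximal open interval of numbers $a$ such that $(c,a)$ is not a prefix of a constant. Data in $O$ have \emph{height} $j$, and constants have height $0$. The \emph{position} of a datum in $O$ is its coordinate in $I$.

\para{Nets}
Given a finite set $P$ of places, the set of \emph{variables} is $X=\Q^\ell\times P$. Automorphisms act on the first component. A variable inherits the height and position of its datum. Configurations are monomials over $X$. For $Y\subseteq X$, we write $\deg_Y f$ for the sum of the exponents in $f$ of variables from $Y$. We say that $f$ \emph{contains} a variable if its exponent is positive.

A \emph{net} with constants $S$ is an $S$-equivariant, orbit-finite set $\T$ of pairs of monomials, called transitions. A \emph{step} is $gh\to gh'$, where $(h,h')\in\T$ and the \emph{context} $g$ is a monomial. A \emph{run} is a finite sequence of consecutive steps, and a \emph{cycle} is a run that ends where it starts. We write $f\to^*f'$ for reachability, and $f\approx f'$ if $f\to^*f'\to^*f$. The net is \emph{reversible} if $\to^*$ is symmetric. We study the following problem.

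\begin{description}
\item[\textsc{Bi-reach}$(\Dom)$:]\
\item[Input:] a net $\T$ and monomials $s,t$.
\item[Question:] $s\approx t$?
\end{description}

Nets with equality data, nested or not, are a special case, since each of their orbits of transitions splits into finitely many orbits over $\Dom$.

\para{Finite bases}
Write $f\sqsubseteq f'$ if $\iota(f)$ divides $f'$ for some $\iota\in G_S$. We rely on two results of Ghosh and Lasota.

\begin{theorem}[\cite{GL24}]\label{thm:GL}\
\begin{enumerate}
\item[(a)] The relation $\sqsubseteq$ is a well quasi order: every infinite sequence of monomials has indices $i<j$ with $f_i\sqsubseteq f_j$.
\item[(b)] In a reversible net $\T$, we have $s\to^*t$ if and only if $t-s$ belongs to the ideal of $\Q[X]$ generated by all $h'-h$ with $(h,h')\in\T$. This condition is decidable.
\end{enumerate}
\end{theorem}

These results are stated in \cite{GL24} without constants. To eliminate constants, add a place and multiply all configurations, and both sides of all representative transitions, by the monomial that puts one token with each constant on that place. This suffices because an automorphism that maps $S$ into $S$ fixes $S$ pointwise.

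Let $\Cov(t)$ be the set of monomials from which some multiple of $t$ is reachable. If all data of $t$ are constants, this is the set of monomials of an $S$-equivariant monomial ideal. The usual backward search \cite{FS01} finds a basis of it.

\begin{lemma}\label{lem:cov}
If all data of $t$ are constants, one can compute a finite set $K$ such that $f\in\Cov(t)$ if and only if $k\sqsubseteq f$ for some $k\in K$.
\end{lemma}
\begin{proof}
Start with $K=\{t\}$. A transition $(h,h')$ leads from $f$ to a multiple of $k$ exactly when $f$ is a multiple of $h\cdot\operatorname{lcm}(k,h')/h'$. For $k\in G_S(K)$ and $(h,h')\in\T$, these monomials form finitely many orbits. As long as one of them is not $\sqsubseteq$-above an element of $K$, add it to $K$. This terminates by Theorem~\ref{thm:GL}(a).
\end{proof}

\para{Fixed points}
We give $G_S$ the topology of pointwise convergence, with data treated as a discrete set. It is \emph{extremely amenable}:

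\begin{theorem}[\cite{Pestov98,KPT05}]\label{thm:fix}
Every continuous action of $G_S$ on a nonempty compact Hausdorff space has a fixed point.
\end{theorem}

Pestov proved this for $\operatorname{Aut}(\Q,\leq)$, and the property is preserved by products and extensions \cite{KPT05}. The statement follows by induction on $\ell$: the action on first coordinates presents $G_S$ as an extension of a finite power of $\operatorname{Aut}(\Q,\leq)$ by a product of groups of the same kind for $\ell-1$. We apply the theorem to closed invariant subsets of powers $C^Y$, where $C$ is compact Hausdorff and $G_S$ permutes $Y$. The action is continuous when each element of $Y$ involves finitely many data.

\section{Relaxed runs and pumps}\label{sec:pumps}

From now on we consider a net $\T$ together with a monomial $s$. We assume that all data of $s$ are constants, so that $G_S$ fixes $s$.

\para{Relaxed runs}
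Let $\Omega\subseteq X$ be any set. An \emph{$\Omega$-monomial} is a Laurent monomial whose negative exponents occur only at variables from $\Omega$. Allowing $\Omega$-monomials as contexts of steps, we obtain \emph{$\Omega$-runs}, \emph{$\Omega$-cycles}, and relations $\to^*_\Omega$ and $\approx_\Omega$. Ordinary runs correspond to $\Omega=\emptyset$. Multiplying an $\Omega$-run by an $\Omega$-monomial gives an $\Omega$-run.

If $\Omega\subseteq\Omega'$, every $\Omega$-run is an $\Omega'$-run. Conversely, an $\Omega'$-run has only finitely many contexts, so it becomes an $\Omega$-run after multiplication by any sufficiently divisible monomial over $\Omega'\setminus\Omega$. We call this \emph{clearing denominators}.

\begin{definition}
An \emph{$\Omega$-pump} is an $\Omega$-monomial $u$ such that $s\approx_\Omega su$. The \emph{closure} $\cl(\Omega)$ consists of $\Omega$ and of all variables contained in $\Omega$-pumps.
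\end{definition}

Products of $\Omega$-pumps are $\Omega$-pumps. The closure is monotone, and $\cl(\iota(\Omega))=\iota(\cl(\Omega))$ for $\iota\in G_S$.

\begin{lemma}\label{lem:cl}\
\begin{enumerate}
\item[(a)] If $u$ is an $\Omega$-monomial, $f\approx_\Omega s$ and $fu\approx_\Omega s$, then $u$ is an $\Omega$-pump.
\item[(b)] For every monomial $k$ over $\cl(\Omega)$ there is an $\Omega$-pump $v$ such that $v/k$ is an $\Omega$-monomial.
\item[(c)] For every $\cl(\Omega)$-pump $u$ there is an $\Omega$-pump $v$ such that $uv$ is an $\Omega$-pump.
\item[(d)] $\cl(\cl(\Omega))=\cl(\Omega)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), note that $su\approx_\Omega fu\approx_\Omega s$. For (b), multiply high powers of pumps that contain the variables of $k$ outside $\Omega$.

For (c), clear denominators to get a monomial $k$ over $\cl(\Omega)$ such that $uk$ is an $\Omega$-monomial and $sk\approx_\Omega suk$. Take $v$ from (b) and multiply by $v/k$. This gives $s\approx_\Omega sv\approx_\Omega suv$.

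Finally, if $u$ in (c) contained a variable outside $\cl(\Omega)$, then so would the $\Omega$-pump $uv$, which is impossible. This proves (d).
\end{proof}

\para{Imposing bounds}
Let $Y\subseteq X$ be $S$-equivariant and let $n\geq\deg_Y s$. The constraint $\deg_Y\leq n$ can be built into the net. Take a \emph{budget} variable $b$, consisting of a constant and a new place. Replace $s$ by $sb^{\,n-\deg_Y s}$, and each transition $(h,h')$ by
\[
\big(hb^{\max(d,0)},\ h'b^{\max(-d,0)}\big),\qquad\text{where } d=\deg_Y h'-\deg_Y h .
\]
The degree in $Y\cup\{b\}$ is then always $n$. For $\Omega\subseteq X\setminus Y$, the $\Omega$-runs from the new initial monomial correspond exactly to the $\Omega$-runs of $\T$ from $s$ that respect the constraint. In particular, every $\Omega$-pump of the new net is an $\Omega$-pump of $\T$.

\section{Balanced walks}\label{sec:walks}

Fix an $S$-equivariant set $W\subseteq X$ and a number $B\geq\deg_{X\setminus W}s$. We analyse $W$-cycles along which the degree outside $W$ is at most $B$.

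A \emph{state} is a monomial over $X\setminus W$ of degree at most $B$. An \emph{edge} is a pair $e=(zh,zh')$, where $(h,h')\in\T$, $z$ is a monomial over $X\setminus W$, and both components have degree at most $B$ outside $W$. Erasing the variables of $W$ from the two components gives the source state $e^-$ and the target state $e^+$. The \emph{effect} $\delta(e)$ is the vector of exponents of $h'/h$ at variables from $W$. States and edges form an orbit-finite graph. Let $z_0$ be the state obtained from $s$.

A closed walk is \emph{balanced} if its effects sum to zero. The $W$-cycles through $s$ that respect the bound $B$ correspond exactly to balanced closed walks through $z_0$. An edge is \emph{useful} if it lies on such a walk.

\begin{theorem}\label{thm:useful}
The set of useful edges is computable.
\end{theorem}

We first prove two facts from linear algebra. By $\Lin(Y)$ we denote the real vector space with basis $Y$.

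\para{Invariant functionals}
Let $H=G_{S'}$ for a finite set $S'$, and let $Y$ be an orbit-finite $S'$-equivariant set.

\begin{lemma}\label{lem:ext}
Every $H$-invariant linear functional $\lambda$ on an $H$-invariant subspace $V\subseteq\Lin(Y)$ extends to an $H$-invariant linear functional on $\Lin(Y)$.
\end{lemma}
\begin{proof}
Let $\sigma:\Lin(Y)\to\Lin(Y/H)$ send each element of $Y$ to its orbit. It suffices to show that $\lambda$ vanishes on $V\cap\ker\sigma$, since then $\lambda$ factors through $\sigma(V)$ and can be extended to $\Lin(Y/H)$.

Write $v\in V\cap\ker\sigma$ as $\sum_{i=1}^k c_i(y_i-y_i')$, where $y_i$ and $y'_i$ lie in the same orbit. Put $w=(y_i-y'_i)_{i\leq k}\in\Lin(Y)^k$. We claim that there is a finite linear relation
\begin{equation}\label{eq:avg}
\sum_{\iota\in H}a_\iota\,\iota(w)=0\qquad\text{with}\qquad\sum_{\iota\in H}a_\iota=1 .
\end{equation}
Otherwise some linear functional on $\Lin(Y)^k$ takes the value $1/2$ at every $\iota(w)$. Reducing it modulo $\Z$, we obtain a function $\chi:\{1,\dots,k\}\times Y\to\R/\Z$ satisfying
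\[
\sum_{i=1}^k\big(\chi(i,\iota(y_i))-\chi(i,\iota(y'_i))\big)=\tfrac12\qquad\text{for all }\iota\in H .
\]
Such functions form a nonempty compact invariant set. By Theorem~\ref{thm:fix}, one of them is invariant. For that function the left-hand side is $0$, a contradiction.

Now \eqref{eq:avg} gives $\sum a_\iota\,\iota(v)=0$, and hence $\lambda(v)=\sum a_\iota\,\lambda(\iota(v))=0$.
\end{proof}

\para{Nonnegative relations}
Let $J$ and $Y$ be orbit-finite $S$-equivariant sets, and let $(v_j)_{j\in J}$ be vectors in $\Lin(Y)$ with $\iota(v_j)=v_{\iota(j)}$ for $\iota\in G_S$. Call $j$ \emph{cancellable} if there is a finite relation $\sum_i a_iv_i=0$ with all $a_i\geq0$ and $a_j>0$. Let $H_j\subseteq G_S$ be the subgroup fixing all data of $j$.

\begin{definition}
A \emph{certificate} consists of an $S$-equivariant total preorder $\preceq$ on $J$ and an $S$-equivariant upward-closed set $J^+\subseteq J$, such that for each $j\in J^+$ there is an $H_j$-invariant linear functional $\lambda_j$ on $\Lin(Y)$ with
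\begin{equation}\label{eq:cert}
\lambda_j(v_j)>0\qquad\text{and}\qquad\lambda_j(v_i)\geq0\quad\text{for all }i\preceq j .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:cert}
An index is not cancellable if and only if it belongs to $J^+$ for some certificate.
\end{lemma}
\begin{proof}
Given a certificate, suppose that the support of a nonnegative relation meets $J^+$. A $\preceq$-greatest index $j$ of the support belongs to $J^+$. Applying $\lambda_j$ to the relation gives $0>0$.

For the converse, let $J^+$ be the set of all indices that are not cancellable. Consider pairs consisting of a total preorder $\preceq$ on $J$ and a function $r:J\times J\to[0,1]$, subject to the following conditions:
\begin{enumerate}
\item[(i)] if $i\in J^+$ and $i\preceq j$, then $j\in J^+$;
\item[(ii)] $r(j,j)=1$ for $j\in J^+$;
\item[(iii)] if $j\in J^+$ and $\sum_i c_iv_i=0$ is a finite real relation among indices $i\preceq j$, then $\sum_i c_i\,r(i,j)=0$.
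\end{enumerate}
Each instance of these conditions is closed and involves finitely many indices. We show that all instances within a given finite set $J'$ can be satisfied together.

Enlarge $J'$ by the supports of finitely many nonnegative relations, so that each of its cancellable elements is cancellable within $J'$. For $j\in J'\cap J^+$, the vector $-v_j$ lies outside the cone generated by $(v_i)_{i\in J'}$. By Farkas' Lemma, some functional is nonnegative on this cone and positive at $v_j$. The sum $\varphi$ of these functionals is positive at $v_j$ for $j\in J'\cap J^+$. It vanishes at $v_j$ for $j\in J'\setminus J^+$, since such $j$ is cancellable within $J'$. Now let $i\preceq j$ mean $\varphi(v_i)\leq\varphi(v_j)$. Put $r(i,j)=\varphi(v_i)/\varphi(v_j)$ if $i\in J'$, $j\in J'\cap J^+$ and $i\preceq j$, and put $r(i,j)=0$ otherwise. This satisfies the required instances.

By compactness, the pairs satisfying (i)--(iii) form a nonempty compact set, which is invariant under $G_S$. Theorem~\ref{thm:fix} yields an invariant pair. For $j\in J^+$, condition (iii) says that $v_i\mapsto r(i,j)$ defines a linear functional on the span of $(v_i)_{i\preceq j}$. This functional is $H_j$-invariant and satisfies \eqref{eq:cert}. Lemma~\ref{lem:ext} extends it to $\Lin(Y)$.
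\end{proof}

\para{Proof of Theorem~\ref{thm:useful}}
We express connectivity of a walk by an auxiliary flow. For a real parameter $\varepsilon>0$, consider nonnegative real unknowns $\alpha_e,\beta_e,\gamma_e$, indexed by edges and almost all zero, and the equations
\begin{align}
&\sum_e\alpha_e\,(e^+-e^-)=0,\qquad\sum_e\alpha_e\,\delta(e)=0,\label{eq:flow1}\\
&\alpha_e=\varepsilon\beta_e+\gamma_e&&\text{for every edge }e,\label{eq:flow2}\\
&\sum_{e^+=z}\beta_e-\sum_{e^-=z}\beta_e=\sum_{e^-=z}\alpha_e&&\text{for every state }z\neq z_0.\label{eq:flow3}
\end{align}
In \eqref{eq:flow1}, states are treated as basis vectors.

\begin{claim}\label{claim:flow}
An edge $e_0$ is useful if and only if, for some $\varepsilon>0$, the system has a solution with $\alpha_{e_0}>0$.
\end{claim}

Given a balanced closed walk of length $n$ from $z_0$, let $\alpha$ count its edges, and let $\beta$ be the sum of the edge counts of its prefixes of lengths $0,\dots,n-1$. Then \eqref{eq:flow1} and \eqref{eq:flow3} hold, and \eqref{eq:flow2} can be satisfied with $\varepsilon=1/n$.

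Conversely, take a solution and let $A$ be the support of $\alpha$. By \eqref{eq:flow2}, it includes the support of $\beta$. Let $Z$ consist of those endpoints of edges of $A$ that are not reachable from $z_0$ along $A$. No edge of $A$ enters $Z$ from outside, so summing \eqref{eq:flow3} over $Z$ shows that no edge of $A$ starts in $Z$. Thus all edges of $A$ are reachable from $z_0$ along $A$. The equations \eqref{eq:flow1} have integer coefficients, so they have a nonnegative integer solution with support $A$. By Euler's theorem this solution counts the edges of a balanced closed walk through $z_0$. This proves the claim.

For fixed $\varepsilon$, the columns of the system form a family $(v_j)_{j\in J}$ as in Lemma~\ref{lem:cert}. The set $J$ consists of three copies of the set of edges, and $Y$ indexes the scalar equations. Each column has finitely many nonzero entries, which are integer polynomials in $\varepsilon$. There are finitely many candidates for $\preceq$ and $J^+$, and they can be listed. For each candidate it suffices to check \eqref{eq:cert} for one $j$ in each orbit of $J^+$. The functional $\lambda_j$ is given by one real number per $H_j$-orbit of $Y$, and \eqref{eq:cert} amounts to one inequality per $H_j$-orbit of indices $i\preceq j$.

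By Lemma~\ref{lem:cert} and Claim~\ref{claim:flow}, an edge $e_0$ is not useful exactly when for every $\varepsilon>0$ some certificate has the index of $\alpha_{e_0}$ in $J^+$. We have just seen that this is a computable first-order sentence about the ordered field $\R$. Its truth is decidable \cite{Tarski51}.
\qed

\para{The net of useful edges}
Take a new budget variable $b$, and put $\widehat f=fb^{\,B-\deg_{X\setminus W}f}$ whenever $\deg_{X\setminus W}f\leq B$. Let $\U$ be the net with a transition $(\widehat f,\widehat{f'})$ for each useful edge $(f,f')$. By Theorem~\ref{thm:useful}, it is computable. All padded monomials have degree exactly $B$ outside $W$. Hence a transition of $\U$ applies to $\widehat f$ only when its source state is the state of $f$.

\begin{lemma}\label{lem:U}
Let $\Omega\subseteq W$.
\begin{enumerate}
\item[(a)] Every $\Omega$-cycle of $\T$ through $s$ that respects the bound $B$ becomes, after padding, an $\Omega$-cycle of $\U$.
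\item[(b)] Erasing $b$ from an $\Omega$-run of $\U$ gives an $\Omega$-run of $\T$.
\item[(c)] In $\U$, the relation $\to^*_W$ is symmetric.
\end{enumerate}
\end{lemma}
\begin{proof}
Items (a) and (b) follow from the definitions. For (c), a useful edge is undone by the remaining edges of its balanced closed walk, and these edges are useful too.
\end{proof}

\section{Computability of the closure}\label{sec:closure}

Let $\Omega\subseteq X$ be $S$-equivariant. We approximate $\cl(\Omega)$ from above.

\begin{definition}
A \emph{frame} for $\Omega$ is a pair $(W,B)$, where $W\supseteq\Omega$ is $S$-equivariant and $\deg_{X\setminus W}f\leq B$ for all $f\approx_\Omega s$. Its \emph{height} is the largest height of a variable in $W\setminus\Omega$, or $0$ if this set is empty. A frame $(W',B')$ is \emph{smaller} if $W'\subsetneq W$.
\end{definition}

For instance, $(X,0)$ is a frame. Since pumps can be raised to any power, every frame satisfies $\cl(\Omega)\subseteq W$.

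\begin{theorem}\label{thm:closure}
Given $\T$, $s$, $\Omega$ and a frame for $\Omega$, one can compute a frame $(W,B)$ for $\Omega$ with $W=\cl(\Omega)$.
\end{theorem}

Only $\Omega=\emptyset$ is needed later, but the proof is by induction on height and uses other sets $\Omega$.

\para{A sufficient condition}
We consider two properties of a frame $(W,B)$.
\begin{enumerate}
\item[(P1)] For every $x\in W\setminus\Omega$ there are $\Omega$-monomials $u,u'$, both containing $x$, such that
\begin{equation}\label{eq:P1}
s\to^*_\Omega su\to^*_W s\qquad\text{and}\qquad s\to^*_W su'\to^*_\Omega s .
\end{equation}
\item[(P2)] $W\subseteq\cl(\Omega\cup F)$ for some finite set $F\subseteq W$.
\end{enumerate}
The first property is the classical pumping condition. It holds in Example~\ref{ex:intro}, with $\Omega=\emptyset$ and $W=X$. The second says that any token from $W$ can be borrowed by running up a debt on finitely many fixed variables.

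\begin{lemma}\label{lem:suff}
If a frame $(W,B)$ satisfies \emph{(P1)} and \emph{(P2)}, then $W=\cl(\Omega)$.
\end{lemma}
\begin{proof}
We may assume that $F$ is disjoint from $\Omega$. Multiplying the monomials provided by (P1), we obtain $u,u'$ that satisfy \eqref{eq:P1} and contain every variable of $F$. Then $su\to^*_W su'$. Clearing denominators gives a monomial $k$ over $W$ with
\begin{equation}\label{eq:catalyst}
suk\to^*_\Omega su'k .
\end{equation}
By (P2) and Lemma~\ref{lem:cl}(b), there is an $(\Omega\cup F)$-pump $v$ such that $v/k$ is an $(\Omega\cup F)$-monomial. Clear denominators again to get a monomial $g$ over $F$ such that $sg\approx_\Omega sgv$ and $gv/k$ is an $\Omega$-monomial. Multiplying \eqref{eq:catalyst} by $gv/k$ gives the middle part of
\begin{equation}\label{eq:swap}
sug\ \approx_\Omega\ sugv\ \to^*_\Omega\ su'gv\ \approx_\Omega\ su'g .
\end{equation}
We have thus replaced $k$ by a monomial $g$ whose variables occur in both $u$ and $u'$.

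Let $n$ exceed all exponents of $g$. Whenever $i+j=n-1$, the quotient $u^i(u')^j/g$ is an $\Omega$-monomial, so we may multiply \eqref{eq:swap} by it. Therefore
\[
s\to^*_\Omega su^n\to^*_\Omega su^{n-1}u'\to^*_\Omega\dots\to^*_\Omega s(u')^n\to^*_\Omega s .
\]
So $u^n$ is an $\Omega$-pump, and $F\subseteq\cl(\Omega)$. By Lemma~\ref{lem:cl}(d), we get $W\subseteq\cl(\Omega\cup F)\subseteq\cl(\Omega)$.
\end{proof}

We now show that each property can be either confirmed or exchanged for a smaller frame.

\begin{lemma}\label{lem:P1}
There is an algorithm which, given a frame, either confirms \emph{(P1)} or computes a smaller frame.
\end{lemma}
\begin{proof}
Compute the net $\U$ for $(W,B)$. Erase the variables of $\Omega$ from $\U$ and from $\widehat s$, obtaining a net $\U_0$ and a monomial $s_0$. Runs of $\U_0$ from $s_0$ are exactly the images of $\Omega$-runs of $\U$ from $\widehat s$, and likewise for runs that end in these monomials.

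For one variable $x$ from each orbit in $W\setminus\Omega$, test whether $s_0\in\Cov(s_0x)$, both in $\U_0$ and in $\U_0$ with all transitions reversed. This is done by Lemma~\ref{lem:cov}, with the datum of $x$ added as a constant for this test only. The outcome depends only on the orbit of $x$. If all tests succeed, (P1) follows from Lemma~\ref{lem:U}(b) and (c).

Suppose that the test in $\U_0$ fails for an orbit $Y$. The reversed case is symmetric. Compute a basis $K$ of $\Cov(s_0)$, and let $n$ be the largest degree of its elements. Take any $f\approx_\Omega s$, and let $f_0$ be $\widehat f$ with $\Omega$ erased. By Lemma~\ref{lem:U}(a), we have $s_0\to^*f_0\to^*s_0$ in $\U_0$. Hence $f_0=kg$ for some $k\in G_S(K)$ and some monomial $g$. As $k\in\Cov(s_0)$, a multiple of $s_0g$ is reachable from $f_0$, and thus from $s_0$. So $g$ contains no variable of $Y$, which gives $\deg_Yf\leq n$. Therefore $(W\setminus Y,B+n)$ is a frame.
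\end{proof}

\begin{lemma}\label{lem:P2}
Assume that Theorem~\ref{thm:closure} holds, in all nets, for frames of height less than $j$. Then there is an algorithm which, given a frame of height at most $j$, either confirms \emph{(P2)} or computes a smaller frame.
\end{lemma}
\begin{proof}
Let $(W,B)$ be the frame. Consider an orbit $O$ of data as in \eqref{eq:orbit}, with interval of positions $I$, such that the set
\[
P_O=\{p\in P\mid O\times\{p\}\subseteq W\setminus\Omega\}
\]
is nonempty. Its height is at most $j$. For $R\subseteq P_O$ and $m\in I$, let $R_{>m}$ be the set of variables in $O\times R$ with position greater than $m$. Define $R_{\geq m}$, $R_{=m}$ and $R_{<m}$ likewise.

Call a place $p\in P_O$ \emph{right-available} if
\[
\{p\}_{>m}\subseteq\cl(\Omega\cup F)\qquad\text{for some finite }F\subseteq W .
\]
As $G_S$ is transitive on $I$, this does not depend on $m\in I$. Define \emph{left-available} places using $\{p\}_{<m}$. If, for every $O$, all places in $P_O$ are available on both sides, then (P2) holds. Indeed, two rays cover $I$, and there are only finitely many orbits and finitely many variables of height $0$.

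We treat right-availability, the other side being symmetric. Let $R\subseteq P_O$ be the set of places not yet known to be right-available. Initially $R=P_O$. It suffices to give a procedure that, for nonempty $R$, either finds a right-available place in $R$ or computes a smaller frame. Fix $m\in I$. Available places are recognised as follows.

\begin{claim}\label{claim:avail}
Let $E$ be $R_{>m}$ or $R_{\geq m}$. If $x\in E\cap\cl(W\setminus E)$, then the place $p$ of $x$ is right-available.
\end{claim}

The pump that contains $x$ and its cycle involve finitely many variables. Hence $x\in\cl(\Omega\cup F_0)$ for a finite set $F_0\subseteq W\setminus(E\cup\Omega)$. Put $m_0=m$ if $E=R_{>m}$. Otherwise choose $m_0<m$ in $I$ so that no variable of $F_0$ over $O$ has its position strictly between $m_0$ and $m$. In both cases $x\in\{p\}_{>m_0}$. Moreover, $F_0=F_1\cup F_2$, where $F_1$ has no variable over $O$ with position greater than $m_0$, and $F_2\subseteq(P_O\setminus R)_{>m_0}$. The places in $P_O\setminus R$ are right-available, so
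\[
(P_O\setminus R)_{>m_0}\subseteq\cl(\Omega\cup F_3)\qquad\text{for some finite }F_3\subseteq W .
\]
Consider the automorphisms $\iota$ that move only data of $O$ with position greater than $m_0$. They belong to $G_S$, fix $F_1$, and preserve $(P_O\setminus R)_{>m_0}$. By Lemma~\ref{lem:cl}(d),
\[
\iota(x)\in\cl(\Omega\cup F_1\cup\iota(F_2))\subseteq\cl(\Omega\cup F_1\cup F_3).
\]
These automorphisms act transitively on $\{p\}_{>m_0}$, which proves the claim.

\smallskip
Let $S'$ be $S$ together with one datum of $O$ at position $m$. The sets $R_{>m}$ and $R_{=m}$ are $S'$-equivariant. With respect to $S'$, all variables of $R_{=m}$ have height less than $j$.

A \emph{cut cycle} is a $(W\setminus R_{>m})$-cycle through $s$ along which the degree outside $W$ is at most $B$. Its \emph{load} is the largest degree in $R_{>m}$ attained along it. Let $L_n$ consist of the monomials that occur on cut cycles of load at most $n$, with the variables of $W\setminus R_{>m}$ erased. Then $L_0\subseteq L_1\subseteq\cdots$ are $S'$-equivariant and orbit-finite.

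Let $\T_n$ be the net with constants $S'$ obtained by imposing the two bounds
\[
\deg_{X\setminus W}\leq B,\qquad\deg_{R_{>m}}\leq n .
\]
The set $L_n$ is computable. Indeed, apply Theorem~\ref{thm:useful} to $\T_n$, the set $W\setminus R_{>m}$ and the bound $B+n$. Up to budget variables, $L_n$ consists of the initial state and the endpoints of useful edges.

The procedure starts with $n=0$ and repeats the following steps.
\begin{enumerate}
\item In $\T_n$, the pair $(W\setminus R_{>m},B+n)$ is a frame for $W\setminus R_{\geq m}$, of height less than $j$. Apply Theorem~\ref{thm:closure} to it. If the computed closure meets $R_{=m}$, stop: Claim~\ref{claim:avail} gives a right-available place. Otherwise the closure is $W\setminus R_{\geq m}$, and the computed frame gives a number $n'\geq n$ with the following property:
\begin{equation}\label{eq:jump}
\text{along every $(W\setminus R_{\geq m})$-cycle of $\T_n$ through $s$, we have }\deg_{R_{\geq m}}\leq n' .
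\end{equation}
\item Compute $L_{n'}$. If there are $z,z'\in L_{n'}$ such that $z$ divides $z'$ and $z'/z$ contains a variable of $R_{>m}$, stop. In this case $z$ and $z'$ come from monomials $f$ and $f'$ on cut cycles, and $f'/f$ is a $(W\setminus R_{>m})$-pump by Lemma~\ref{lem:cl}(a). So Claim~\ref{claim:avail} again gives a right-available place.
\item If all elements of $L_{n'}$ have degree at most $n$ in $R_{>m}$, stop and return $(W\setminus(O\times R),\,B+n)$. Otherwise set $n:=n'$.
\end{enumerate}

\begin{claim}\label{claim:sweep}
The pair returned in step 3 is a frame for $\Omega$.
\end{claim}

Let $\rho$ be an $\Omega$-cycle through $s$. It respects the bound $B$, and so do its images under $G_S$, which are also $\Omega$-cycles through $s$. Let $m_1>\dots>m_k$ be the positions of those variables from $O\times R$ that occur in $\rho$. We prove by induction on $i$ that $\deg_{R_{\geq m_i}}\leq n$ along $\rho$.

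We know that $\deg_{R_{>m_i}}\leq n$ along $\rho$, trivially for $i=1$ and by the induction hypothesis for $i>1$. Apply an element of $G_S$ that moves position $m_i$ to $m$. Since $\Omega\subseteq W\setminus R_{\geq m}$, the image of $\rho$ is one of the cycles in \eqref{eq:jump}. Hence $\deg_{R_{\geq m_i}}\leq n'$ along $\rho$.

Next choose $m'\in I$ with $m'<m_i$, and with $m'>m_{i+1}$ if $i<k$. Along $\rho$, the degrees in $R_{>m'}$ and in $R_{\geq m_i}$ coincide. Moving position $m'$ to $m$ therefore turns $\rho$ into a cut cycle of load at most $n'$. By the condition of step 3, this load is at most $n$. This completes the induction. Thus $\deg_{O\times R}\leq n$ along $\rho$, and the claim follows.

\smallskip
It remains to prove termination. In a round that does not stop, $L_{n'}$ has an element whose degree in $R_{>m}$ is greater than $n$ and at most $n'$. An infinite execution would thus give monomials $z_1,z_2,\dots$ in $\bigcup_nL_n$ with strictly increasing degrees in $R_{>m}$. By Theorem~\ref{thm:GL}(a), $\iota(z_i)$ divides $z_k$ for some $i<k$ and $\iota\in G_{S'}$. Both monomials belong to the set computed in round $k$, so step 2 would have stopped the procedure.
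\end{proof}

\para{Proof of Theorem~\ref{thm:closure}}
We use induction on the height of the input frame. The assumption of Lemma~\ref{lem:P2} is vacuous for height $0$, and is the induction hypothesis otherwise. Run the algorithms of Lemmas~\ref{lem:P1} and~\ref{lem:P2}. Whenever one of them returns a smaller frame, start again with that frame. The height does not increase, and there are finitely many restarts because $X$ has finitely many orbits. Eventually both properties are confirmed for the same frame, and Lemma~\ref{lem:suff} applies.
\qed

\section{Decidability of bi-reachability}\label{sec:decid}

\begin{theorem}\label{thm:main}
For every $\ell\geq1$, the problem \textup{\textsc{Bi-reach}}$(\Dom)$ is decidable.
\end{theorem}

Given $\T$ and $s$, add the data of $s$ to the constants. Apply Theorem~\ref{thm:closure} to $\Omega=\emptyset$ and the frame $(X,0)$. We obtain a frame $(W,B)$ with $W=\cl(\emptyset)$. Let $\U$ be its net of useful edges. The whole class of $s$ is then described as follows.

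\begin{lemma}\label{lem:class}
A monomial $t$ satisfies $s\approx t$ if and only if $\deg_{X\setminus W}t\leq B$ and
\begin{enumerate}
\item[(1)] $\widehat t\in\Cov(\widehat s)$ in $\U$;
\item[(2)] $\widehat t\in\Cov(\widehat s)$ in $\U$ with all transitions reversed;
\item[(3)] $\widehat s\to^*_W\widehat t$ in $\U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Necessity follows from the definition of a frame and Lemma~\ref{lem:U}(a).

Conversely, (1) and (2) give monomials $u,u'$ with $\widehat su'\to^*\widehat t\to^*\widehat su$ in $\U$. Both are over $W$, since $\U$ preserves the degree outside $W$. By (3) and Lemma~\ref{lem:U}(b) and (c), $u$ and $u'$ are $W$-pumps of $\T$. Lemma~\ref{lem:cl}(c) gives a monomial $v$ such that $v$ and $uv$ are $\emptyset$-pumps. Hence $su\approx suv\approx s$, and in the same way $su'\approx s$. Therefore, in $\T$,
\[
s\to^*su'\to^*t\to^*su\to^*s .\qedhere
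\]
\end{proof}

\para{Proof of Theorem~\ref{thm:main}}
Conditions (1) and (2) ask for membership in two equivariant monomial ideals, whose bases are computable by Lemma~\ref{lem:cov}.

By Lemma~\ref{lem:U}(c), the relation $\to^*_W$ of $\U$ is the congruence generated by $\U$ on the monoid of $W$-monomials. Introduce a copy of every place, and write $\bar x$ for the copy of a variable $x$. Let $\U'$ consist of the transitions of $\U$, the transitions $(1,x\bar x)$ for $x\in W$, and the reverses of all of these. This net is reversible. The relations $x\bar x=1$ adjoin inverses to the variables of $W$, so condition (3) holds exactly when $\widehat s\to^*\widehat t$ in $\U'$. This is membership in a third equivariant ideal, which is decidable by Theorem~\ref{thm:GL}(b).
\qed

\begin{remark}
The three ideals depend on $s$ but not on $t$. We do not know whether one can compute a single finite basis for the entire relation $\approx$.
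\end{remark}

\section{Application: reversibility and home configurations}\label{sec:app}

A net is reversible exactly when $h\approx h'$ for one transition $(h,h')$ from each orbit. Theorem~\ref{thm:main} therefore makes the assumption of Theorem~\ref{thm:GL}(b) checkable.

\begin{corollary}
It is decidable whether a net with data $\Dom$ is reversible.
\end{corollary}

Call $s$ a \emph{home configuration} if $s\to^*t$ implies $t\to^*s$. For plain nets this property was shown decidable by Araki and Kasami \cite{AK77}. The next proof uses a description of congruence classes in the style of Eilenberg and Sch\"utzenberger \cite{ES69}.

\begin{theorem}
Given a net with data $\Dom$ and a monomial $s$, it is decidable whether $s$ is a home configuration.
\end{theorem}
\begin{proof}
We run two semi-algorithms. The first enumerates monomials $t$ reachable from $s$, and rejects when Theorem~\ref{thm:main} reports $s\not\approx t$.

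Let $C=\{t\mid s\approx t\}$. The second semi-algorithm enumerates finite sets $K\subseteq C$ with $s\in K$, and finite sets $M$ of $\emptyset$-pumps other than $1$. For each pair it considers the set
\[
C_{K,M}=\{k\,u_1\cdots u_n\mid n\in\N,\ k\in G_S(K),\ u_1,\dots,u_n\in G_S(M)\}\ \subseteq\ C,
\]
and accepts if this set is closed under steps. In that case every monomial reachable from $s$ lies in $C$, so $s$ is a home configuration.

The test is effective. Membership in $C_{K,M}$ is decidable, because a monomial has finitely many factorisations. Let $d$ bound the degrees of the left sides of transitions. A step takes tokens from at most $d$ of the factors $u_i$, so it suffices to check steps from products with $n\leq d$. These steps form finitely many orbits.

Finally, suppose that $s$ is a home configuration, so that $C$ is closed under steps. By Theorem~\ref{thm:GL}(a), there is a finite set $K\subseteq C$, containing $s$, such that every element of $C$ has a divisor in $G_S(K)$. Likewise there is a finite set $M$ of pumps other than $1$ such that every pump other than $1$ has a divisor in $G_S(M)$. In both cases the quotient is a pump, by Lemma~\ref{lem:cl}(a). Induction on the degree gives $C=C_{K,M}$, so the second semi-algorithm accepts.
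\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AK77} T.~Araki and T.~Kasami. Decidable problems on the strong connectivity of Petri net reachability sets. \emph{Theor. Comput. Sci.} 4, 1977.

\bibitem{BPT13} M.~Bodirsky, M.~Pinsker and T.~Tsankov. Decidability of definability. \emph{J. Symb. Log.} 78, 2013.

\bibitem{atombook} M.~Boja\'nczyk. \emph{Slightly Infinite Sets}. Book draft, 2019.

\bibitem{Cohen67} D.~E. Cohen. On the laws of a metabelian variety. \emph{J. Algebra} 5, 1967.

\bibitem{CO21} W.~Czerwi\'nski and {\L}.~Orlikowski. Reachability in vector addition systems is Ackermann-complete. In \emph{FOCS}, 2021.

\bibitem{ES69} S.~Eilenberg and M.~P. Sch\"utzenberger. Rational sets in commutative monoids. \emph{J. Algebra} 13, 1969.

\bibitem{Evans} D.~M. Evans. Permutation modules for Ramsey structures. Preprint.

\bibitem{FS01} A.~Finkel and Ph.~Schnoebelen. Well-structured transition systems everywhere! \emph{Theor. Comput. Sci.} 256, 2001.

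\bibitem{GHL23} A.~Ghosh, P.~Hofman and S.~Lasota. Orbit-finite linear programming. In \emph{LICS}, 2023.

\bibitem{GL24} A.~Ghosh and S.~Lasota. Equivariant ideals of polynomials. In \emph{LICS}, 2024.

\bibitem{GLo25} A.~Ghosh and A.~Lopez. Computability of equivariant Gr\"obner bases. Preprint, 2025.

\bibitem{GKL26} R.~Guttenberg, {\L}.~Kami\'nski and S.~Lasota. Integer reachability in data VASS. arXiv:2610.23725, 2026.

\bibitem{HSS12} S.~Haddad, S.~Schmitz and Ph.~Schnoebelen. The ordinal-recursive complexity of timed-arc Petri nets, data nets, and other enriched nets. In \emph{LICS}, 2012.

\bibitem{HL18} P.~Hofman and S.~Lasota. Linear equations with ordered data. In \emph{CONCUR}, 2018.

\bibitem{KL24} {\L}.~Kami\'nski and S.~Lasota. Bi-reachability in Petri nets with data. In \emph{CONCUR}, 2024.

\bibitem{KPT05} A.~S. Kechris, V.~G. Pestov and S.~Todorcevic. Fra\"iss\'e limits, Ramsey theory, and topological dynamics of automorphism groups. \emph{Geom. Funct. Anal.} 15, 2005.

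\bibitem{Kosaraju82} S.~R. Kosaraju. Decidability of reachability in vector addition systems. In \emph{STOC}, 1982.

\bibitem{KS88} S.~R. Kosaraju and G.~F. Sullivan. Detecting cycles in dynamic graphs in polynomial time. In \emph{STOC}, 1988.

\bibitem{LNORW08} R.~Lazi\'c, T.~Newcomb, J.~Ouaknine, A.~W. Roscoe and J.~Worrell. Nets with tokens which carry data. \emph{Fundam. Inform.} 88, 2008.

\bibitem{Leroux13} J.~Leroux. Vector addition system reversible reachability problem. \emph{Log. Methods Comput. Sci.} 9, 2013.

\bibitem{Leroux21} J.~Leroux. The reachability problem for Petri nets is not primitive recursive. In \emph{FOCS}, 2021.

\bibitem{MM82} E.~W. Mayr and A.~R. Meyer. The complexity of the word problems for commutative semigroups and polynomial ideals. \emph{Adv. Math.} 46, 1982.

\bibitem{Pestov98} V.~G. Pestov. On free actions, minimal flows, and a problem by Ellis. \emph{Trans. Amer. Math. Soc.} 350, 1998.

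\bibitem{Rackoff78} C.~Rackoff. The covering and boundedness problems for vector addition systems. \emph{Theor. Comput. Sci.} 6, 1978.

\bibitem{Tarski51} A.~Tarski. \emph{A Decision Method for Elementary Algebra and Geometry}. University of California Press, 1951.

\end{thebibliography}

\end{document}
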